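# Tight Quantum Query Bounds for Longest Common Substring with a Polynomial Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** *LCS with threshold $d$* is the problem of deciding whether two strings of length $n$ share a substring of length $d$. Jin and Nogler (SODA 2023) solved it with $\tilde O(n^{2/3}/d^{1/6-o(1)})$ quantum queries, and proved a lower bound of $\Omega(n^{2/3}/d^{1/6})$ for large alphabets. We prove the following.

- For every fixed $\varepsilon>0$ and all $n^{\varepsilon}\le d\le n$, the quantum query complexity is $\Theta(n^{2/3}/d^{1/6})$, over every alphabet with at least two symbols. No logarithmic factor is hidden.
- For all $1\le d\le n$, the problem can be solved with $O(n^{2/3}d^{-1/6}\log^{1/3}n)$ queries.

The main tool is a locally consistent set of positions with gaps $\Theta(s)$, whose elements can be found in non-periodic regions with $O(\sqrt s)$ queries each.

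## 1 Introduction

Quantum algorithms for strings are usually built by nesting search procedures. Each level of nesting loses a constant or logarithmic factor, so the resulting bounds are tight only up to polylogarithmic or subpolynomial factors. This paper removes these losses for the longest common substring problem with a polynomial threshold.

**Longest Common Substring.** For $S_1,S_2\in\Sigma^n$, let $\mathrm{LCS}(S_1,S_2)$ be the maximum length of a common contiguous substring. *LCS with threshold $d$* asks whether $\mathrm{LCS}(S_1,S_2)\ge d$. For $d=1$ this is claw finding, of query complexity $\Theta(n^{2/3})$ [AS04, Amb05, Amb07]. For $d=n$ it is unstructured search, of query complexity $\Theta(\sqrt n)$ [Gro96, BBBV97].

For general $d$, Le Gall and Seddighin [LS22] obtained $\tilde O(\min\{n^{2/3}\sqrt d,\,n/\sqrt d\})$, and Akmal and Jin [AJ22] obtained $\tilde O(n^{2/3})$. The closest earlier work is by Jin and Nogler [JN23]. They achieved $\tilde O(n^{2/3}/d^{1/6-o(1)})$ queries and time, and showed that $\Omega(n^{2/3}/d^{1/6})$ queries are necessary when $|\Sigma|=\Omega(n/d)$.

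For $n\ge2$ and $1\le d\le n$, define
$$L=\min\left\{d,\ \left\lceil \frac{\log n}{\log(2+d/\log n)}\right\rceil\right\}.$$
Then $L\le\lceil\log n\rceil$ always, and $L=O_\varepsilon(1)$ when $d\ge n^\varepsilon$.

**Theorem 1.1 (Upper bound).** *LCS with threshold $d$ can be decided with bounded error using $O(n^{2/3}d^{-1/6}L^{1/3})$ quantum queries.*

For binary strings, the lower bound of [JN23] loses a logarithmic factor. We remove this loss for polynomial thresholds.

**Theorem 1.2 (Lower bound).** *Fix $\varepsilon>0$. For $n^\varepsilon\le d\le n$, LCS with threshold $d$ requires $\Omega_\varepsilon(n^{2/3}/d^{1/6})$ quantum queries, even for binary strings.*

**Corollary 1.3.** *For fixed $\varepsilon>0$, $n^\varepsilon\le d\le n$ and $|\Sigma|\ge2$, LCS with threshold $d$ has quantum query complexity $\Theta_\varepsilon(n^{2/3}/d^{1/6})$.*

These results have two limitations. They concern queries only, and we claim no bound on the running time. Also, when $d$ is superconstant but $n^{o(1)}$, a factor $L^{1/3}=O(\log^{1/3}n)$ remains between Theorem 1.1 and the large-alphabet lower bound. We have not determined whether some such factor is necessary.

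**Synchronizing positions.** The algorithms of [AJ22, JN23] select a sparse set of *anchors* so that two occurrences of a long substring receive an anchor at the same offset. For this they use the string synchronizing sets of Kempa and Kociumaka [KK19]. At scale $s$, the construction of [JN23] has $s^{o(1)}$ anchors per $s$ positions, and reports each with $\tilde O(s^{1/2+o(1)})$ queries. Theorem 3.1 below replaces these quantities by $O(1)$ and $O(\sqrt s)$. Its guarantees are weaker than those in the definition of [KK19], but they suffice for LCS.

### 1.1 Technical Overview

**A recursion that gains at every level.** Suppose that anchors at scale $B\ell$ are chosen using anchors at scale $\ell$. Minimum finding over $B$ candidates makes $C\sqrt B$ recursive calls with $C>1$, and the factors $C$ multiply over the levels. Even $C=1$ would leave a logarithm, because all levels would contribute equally.

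We make the effective number of calls at most $\sqrt B/4$, for a large constant $B$. Colour the small-scale anchors black or white at random, and look for a white anchor followed by $\log B$ black ones. Such a pattern is long, so it suffices to probe one location in every $\Theta(\log B)$. This is the skipping idea of Boyer and Moore [BM77] and of average-case pattern matching [Yao79]. It reduces the number of calls to $O(\sqrt{B/\log B}\,\log\log B)$, and the total cost becomes a geometric series.

The colours must depend only on the surrounding text, yet be independent at nearby positions. Following [JN23], we obtain them by hashing a deterministic sample [Vis91, RV03]. We give a version of this sample that is computed without logarithmic overhead.

**Finding a matching pair.** As in [AJ22], we then run an element-distinctness search over $m=\Theta(n/d)$ anchors, keeping their contexts in tries. An insertion costs $O(\sqrt{dL})$, in the spirit of Kothari's bound for oracle identification [Kot14]. Building the tries for only one hash class reduces the overhead from $L^{1/2}$ to $L^{1/3}$. This resembles the use of distinguished points in [CNS17].

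All recursive composition takes place within the adversary bound, as in quantum divide and conquer [CKKSW22], so errors do not accumulate.

### 1.2 Paper Organization

Section 2 fixes notation and describes our cost model. Section 3 constructs the synchronizing positions. Section 4 proves Theorems 1.1 and 1.2, and Section 5 lists open problems.

## 2 Preliminaries

### 2.1 Notations and Basic Properties of Strings

Logarithms are to base 2. We write $[i..j)$ for $\{i,\dots,j-1\}$ and $T[i..j)$ for the corresponding fragment of $T$. The length of the longest common prefix of $X$ and $Y$ is $\mathrm{lcp}(X,Y)$, and the smallest period of $Y$ is $\mathrm{per}(Y)$.

Every string is extended in both directions by pairwise distinct new symbols, known without queries. Different strings use different new symbols. For $g\ge1$, we can therefore define
$$\mathrm{brk}(a,g)=\min\{e\ge a: T[e]\ne T[e+g]\}.$$

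**Lemma 2.1.** *If $Y$ has period $\pi$, and a fragment of $Y$ of length at least $\pi+g$ has period $g$, then $Y$ has period $\gcd(\pi,g)$.*

*Proof.* By the Fine–Wilf theorem [FW65], the fragment has period $\gcd(\pi,g)$. This number divides $\pi$, and the fragment contains $\pi$ consecutive symbols of $Y$. ∎

### 2.2 Computational Model

An array $x$ is accessed through the oracle $|i,b\rangle\mapsto|i,b\oplus x_i\rangle$. We allow the input to be split between two oracles, each with a *price* of at least 1 per query. The price is 1 unless stated otherwise, and $c_i$ denotes the price of coordinate $i$.

A *representation* of a function $F(x,y)$ on a finite set of inputs is a family of real vectors satisfying
$$F(x,y)=\sum_{i:\,x_i\ne y_i}\langle u_{x,i},v_{y,i}\rangle .$$
Its *sizes* are $\sum_i c_i\|u_{x,i}\|^2$ at $x$ and $\sum_i c_i\|v_{y,i}\|^2$ at $y$. We use the following known results.

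**Theorem 2.2** ([LMRSS11] for one oracle; [BJY24, Theorem 7.1 and Section 8] for several). *If $\mathbf 1[f(x)\ne f(y)]$ has a representation with all sizes at most $q$, then $f$ has a bounded-error quantum algorithm that makes $O(1+q/c)$ queries to each oracle of price $c$.*

**Theorem 2.3** ([HLŠ07, LMRSS11]). *The bounded-error quantum query complexity of $f$ is $\Theta(\max_\Gamma\|\Gamma\|/\max_i\|\Gamma\circ\Delta_i\|)$. Here $\Gamma$ ranges over nonzero real symmetric matrices with $\Gamma[x,y]=0$ whenever $f(x)=f(y)$, and $\Delta_i[x,y]=\mathbf 1[x_i\ne y_i]$.*

Both theorems allow partial functions. For Boolean $f$, it is enough to represent the constant 1 on $f^{-1}(1)\times f^{-1}(0)$, since the transposed representation can be placed in an orthogonal space.

### 2.3 Weighted Programs

We describe most algorithms as classical *programs* with a modified cost. These are nested versions of the weighted decision trees of [BT20, CMP22], which build on [Kot14, LL16]. A program adaptively performs two kinds of steps.

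- A *query* costs its price.
- A *test of weight $\lambda>0$* runs a subprogram with a Boolean answer, and the caller learns only that answer. The cost of the subprogram is multiplied by $\lambda$ if the answer is 1, and by $1/\lambda$ if it is 0.

The costs of the steps add up, and all other computation is free.

**Lemma 2.4.** *Suppose that, given $f(x)$, a program computes $g(x)$ at cost $c(x)$. Then $\mathbf 1[f(x)=f(y)]\cdot\mathbf 1[g(x)\ne g(y)]$ has a representation whose sizes at each input $x$ are at most $2c(x)$.*

*Proof.* The *transcript* of a program is the sequence of answers to its steps. We first represent "the transcripts on $x$ and $y$ differ" with sizes equal to the costs, by induction on the nesting depth.

Give each node of the decision tree its own orthogonal space, used only by the inputs that reach it. At a query to coordinate $i$, put $u_{x,i}=v_{x,i}=1$. At a test with answer $\beta(x)$, take the vectors $u',v'$ of the subprogram and put
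$$u_{x,i}=\lambda^{\beta(x)-1/2}\,u'_{x,i}\otimes e_{\beta(x)},\qquad v_{y,i}=\lambda^{\beta(y)-1/2}\,v'_{y,i}\otimes e_{1-\beta(y)}.$$
A node reached by both inputs contributes 1 if their answers differ there, and 0 otherwise. So only the node where the two paths separate contributes. The sizes are as claimed.

Finally, tensor the $u$-vectors with $e_{f(x)}\otimes(1\oplus e_{g(x)})$ and the $v$-vectors with $e_{f(y)}\otimes(1\oplus -e_{g(y)})$. ∎

To *search* a sequence, we test its elements in order, giving weight $\sqrt t$ to the $t$-th test. If each subprogram costs $O(1)$ and we stop at the first positive answer, then $t$ tests cost $O(\sqrt t)$ in total.

A randomized program is a family of programs indexed by a random *seed*. Suppose its expected cost on $x$ is at most $c$. For each seed, apply Lemma 2.4 and Theorem 2.2 to the inputs of cost at most $100c$. This gives an $O(c)$-query algorithm, and by Markov's inequality $x$ lies in its domain for 99% of the seeds.

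## 3 Synchronizing Positions with Constant Overhead

**Theorem 3.1.** *For every integer $s\ge1$ there are an integer $\ell$ with $\Omega(s)\le\ell\le s$ and, for each random seed $\sigma$, a quantum algorithm $\mathcal A_{s,\sigma}$ making $O(\sqrt s)$ queries to a string of length $9s$. For every string $T$ there are sets $A_\sigma\subseteq\mathbb Z$ with the following properties.*

- **Spacing:** *$A_\sigma$ is unbounded in both directions, and the gaps between consecutive elements lie in $[\ell..2\ell)$.*
- **Local computability:** *Let $p$ satisfy $\mathrm{per}(T[p+s..p+7s))>s$. With probability at least $0.98$ over $\sigma$, the algorithm run on the window $T[p-2s..p+7s)$ outputs the offsets of $A_\sigma\cap[p..p+\ell)$ from $p$ with bounded error.*

The algorithm sees only the window, and not the position $p$. This is what makes its answers consistent between two occurrences of a substring.

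### 3.1 Deterministic Sampling without Logarithmic Factors

The next lemma uses the random halving of [Vis91, RV03], with an added restart for the case where a distinguishing position is expensive to find.

**Lemma 3.2.** *Given $p$ and $R\ge1$, a randomized program of expected cost $O(\sqrt R)$ reads only $T[p-R..p+2R)$ and returns one of the following.*

*(a) A list $X$ of conditions on a position $x$, and an offset $i$, such that $p+i$ is the only position of $[p..p+R)$ satisfying $X$. Each condition is either $T[x+o]=\gamma$ with $|o|<R$, or $T[x]\ne T[x+g]$ with $0<g<R$.*

*(b) A number $0<g<R$ that is a period of $T[p..p+R+g)$.*

*Proof.* Let $I=[p..p+R)$. Start with the empty list, and call the positions of $I$ that satisfy the current list *survivors*. Repeat the following round.

1. Search $I$, in a fresh random order, for the first two survivors. If there is exactly one, return (a). If there is none, the list consists of a single condition $T[x]\ne T[x+g]$, and we return $g$. Otherwise let the two survivors be $x_1<x_2$, let $g=x_2-x_1$, and let $\tau$ be the rank of the one found first.
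2. Search $4\tau$ independent uniform positions of $I$ for a position $w$ with $T[w]\ne T[w+g]$.
3. If one is found, choose $\gamma\in\{T[w],T[w+g]\}$ uniformly and append the condition $T[x+w-x_1]=\gamma$. Otherwise *restart*: replace the whole list by the condition $T[x]\ne T[x+g]$.

An appended condition keeps $x_1$ or $x_2$ alive. So only a restart can leave no survivors, as step 1 asserts.

*Progress.* Let $N_j$ be the number of survivors at the start of round $j$, with $N_j=0$ after termination. Consider a round with $N\ge2$ survivors. An appended condition leaves at most $N/2$ of them in expectation. A restart leaves $M=|\{x\in I:T[x]\ne T[x+g]\}|$. The rank $\tau$ is independent of $g$, and $\Pr[\tau=t]\le N/R$. Hence, given $g$ with $M>0$, a restart has probability at most
$$\frac NR\sum_{t\ge1}e^{-4tM/R}\le\frac N{4M}.$$
So the expected number of survivors after the round is at most $3N/4$, and $\mathbf E N_j\le(3/4)^{j-1}R$.

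The function $\Phi(N)=1-(N+1)^{-1/2}$ is increasing and concave, and $\Phi(N)-\Phi(3N/4)=\Omega((N+1)^{-1/2})$ for $N\ge2$. Jensen's inequality and telescoping give, conditionally on any history,
$$\mathbf E\sum_{\text{remaining rounds }k}(N_k+1)^{-1/2}=O(1).\tag{1}$$

*Cost.* To check a position, test the conditions in order until one is violated, with answer 1 meaning "violated". A condition appended in round $j$ has weight $j^2$, and a restart condition has weight 1. A survivor costs $O(1)$. A position rejected by the condition of round $j$ costs $O(1)+j^2$, and there are at most $N_j$ such positions. So in round $k$ the average checking cost over $I$ is $O(W_k)$, where
$$W_k=1+\sum_{j<k}j^2N_j/R.$$

Put $z=R/(N_k+1)$. A fixed non-survivor has a uniform rank, and is tested with probability at most $2/(N_k+1)$. The search therefore multiplies its checking cost, in expectation, by at most
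$$\sum_{t\le z}\frac1{R\sqrt t}+\frac2{(N_k+1)\sqrt z}\le\frac{4\sqrt z}R.$$
The first two survivors have expected rank $O(z)$, which also bounds the expected cost of step 2 by $O(\sqrt z)$. Thus round $k$ has conditional expected cost $O(W_k\sqrt{R/(N_k+1)})$. Exchange the sums over $j$ and $k$ and apply (1). The total expected cost is $O(\sqrt R)\,(1+\sum_j j^2\,\mathbf EN_j/R)=O(\sqrt R)$. ∎

**Corollary 3.3.** *For a fragment $Y$ of length $6R$, a randomized program of expected cost $O(\sqrt R)$ decides whether $\mathrm{per}(Y)\le R$, and if so computes $\mathrm{per}(Y)$. It never errs.*

*Proof.* For $r\le R$, let $\mathsf{Find}(r)$ apply Lemma 3.2 with parameter $2r$ to the prefix of $Y$ of length $6r$. Suppose $\mathrm{per}(Y)\le r$. Then outcome (a) is impossible, because for a survivor $x$ one of $x\pm\mathrm{per}(Y)$ also survives. So $\mathsf{Find}(r)$ returns some $g<2r$, which is a period of $Y$ by Lemma 2.1.

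Run $\mathsf{Find}(R)$ and check by a search that it returned a period $g$ of $Y$. If not, $\mathrm{per}(Y)>R$. While $g>8$, run $\mathsf{Find}(\lceil g/4\rceil)$ and check that it returned a period $g'$ of the prefix of length $2g$. If so, $g'\le(g+1)/2$ is a period of $Y$ by Lemma 2.1, and it replaces $g$. If not, $\mathrm{per}(Y)>g/4$ and the loop ends.

The expected costs decrease geometrically. At the end, $\mathrm{per}(Y)$ divides $g$ and is at least $g/8$, so eight more searches determine it. ∎

### 3.2 Names and Hints

Fix a seed for Lemma 3.2 and use it at every position. The *$R$-name* of a position $a$ is $(X,i)$ in outcome (a), and $(g,\mathrm{brk}(a,g)-a)$ in outcome (b).

**Lemma 3.4.** *If $0<\delta\le R/2$, then $a$ and $a+\delta$ have different $R$-names.*

*Proof.* Suppose both names are $(X,i)$. Then $a+i$ and $a+\delta+i$ both satisfy $X$. Uniqueness in $[a..a+R)$ gives $i+\delta\ge R$, and uniqueness in $[a+\delta..a+\delta+R)$ gives $i<\delta$. Hence $R<2\delta$, a contradiction.

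If both positions have outcome (b) with the same $g$, then $\mathrm{brk}(a,g)\ge a+R$. So $\mathrm{brk}(a+\delta,g)=\mathrm{brk}(a,g)$, and the second components of the names differ. ∎

The position $\mathrm{brk}(a,g)$ may be far from $a$, so we pass information about it down the recursion. The *hint* $H(b,R)$ states whether $\pi=\mathrm{per}(T[b..b+6R))$ is at most $R$. If it is, the hint also gives $\pi$ and $\mathrm{brk}(b,\pi)$.

**Lemma 3.5.** *Let $a\le b$ and $R'\le R$. Given $H(b,R)$, both the $R$-name of $a$ and the hint $H(a,R')$ can be computed at expected cost $O(\sqrt{b-a+R})$, reading only $T[a-R..b+6R)$.*

*Proof.* By Lemma 3.2 and Corollary 3.3, it suffices to compute $\mathrm{brk}(a,g)$ for a given $g\le R$. Search for it in $[a..b+6R-g)$. If it is not there, then $g$ is a period of $T[b..b+6R)$, and hence a multiple of $\pi$. In that case $\mathrm{brk}(a,g)=\mathrm{brk}(b,\pi)+\pi-g$. ∎

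### 3.3 Construction of the Sets

Let $h$ be a large constant power of two, and let $B=2^h$. Let $C_0$ be an integer constant, large in terms of $B$. If $s<4C_0$, Theorem 3.1 holds with $\ell=1$ and $A_\sigma=\mathbb Z$. Otherwise let $K$ be maximal with $4C_0B^K\le s$. For $0\le k\le K$ put
$$\ell_k=B^k,\qquad t_k=C_02^{K-k},\qquad R_k=4t_k\ell_k.$$
Thus $R_K\le s$ and $R_{k-1}=(2/B)R_k$.

Set $A_0=\mathbb Z$. We construct $A_k$ from $A_{k-1}$ as follows, using independent randomness at each level.

1. Colour each element of $A_{k-1}$ black or white, by applying a uniformly random function to its $R_k$-name.
2. A white element is a *mark* if the next $h$ elements of $A_{k-1}$ are black.
3. A mark $y$ is a *leader* if there is no mark in $(y..y+\ell_k]$.
4. Put $x$ into $A_k$ if the first leader $y>x-\ell_k$ satisfies $y\equiv x\pmod{\ell_k}$.

If there is a last leader, continue $A_k$ beyond it in steps of $\ell_k$. If there are no leaders, let $A_k=\ell_k\mathbb Z$.

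Consecutive leaders $y'<y$ are more than $\ell_k$ apart, and both belong to $A_k$. Between them, $A_k$ consists of the points $y-\ell_k,y-2\ell_k,\dots$ that are at least $y'+\ell_k$. So all gaps of $A_k$ lie in $[\ell_k..2\ell_k)$. We take $A_\sigma=A_K$ and $\ell=\ell_K$, which proves the spacing property.

### 3.4 Algorithm for Reporting Synchronizing Positions

The program $\mathsf{Report}_k(p)$ receives the hint $H(p+R_k,R_k)$. It either returns $A_k\cap[p..p+\ell_k)$ or *gives up*. Inputs on which any call gives up will be excluded from the domain of the quantum algorithm. For $k=0$ the program returns $\{p\}$ at no cost.

For $k\ge1$, define *blocks* $I_t=[p+t\ell_k..p+(t+1)\ell_k)$. The program lists the marks in $I_{-1},I_0,I_1,\dots$ in this order. Once $I_{t+1}$ has been listed, the leaders in $I_{-1},\dots,I_t$ are known. The program stops when it knows a leader in some $I_t$ with $t\ge1$, since $A_k\cap I_0$ is then determined. It gives up if it has listed $I_{t_k}$ without stopping.

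Each block is divided into $B$ *cells* of length $\ell_{k-1}$. To *inspect* the cell starting at $q$, we compute the hint $H(q+R_{k-1},R_{k-1})$, call $\mathsf{Report}_{k-1}(q)$, and compute the name and colour of the returned element, if there is one. Lemma 3.5 supplies the hint and the name.

To list the marks of a block, divide it into $2B/h$ *segments* of $h/2$ cells. The *probe* of a segment consists of the $4\log h$ cells that follow it. Its *neighbourhood* consists of the $3h$ cells starting at its first cell. Let $\lambda=\sqrt{B/h}$. For each segment, run the following test with weight $\lambda$.

> Inspect the probe. If it contains a white element, answer 0. Otherwise run a test of weight $1/h$ that inspects the neighbourhood and says whether the segment contains a mark, and return its answer.

If the answer is 1, inspect the neighbourhood again, outside any test, to find the marks.

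This procedure is correct. The $h$ elements following a mark $a$ include all of $A_{k-1}\cap(a..a+h\ell_{k-1}]$, and they lie before $a+2h\ell_{k-1}$. Since $4\log h\le h/2$, a segment containing a mark has an entirely black probe. The neighbourhood of a segment determines its marks.

All inspected cells lie in $I_{-1}\cup\dots\cup I_{t_k+1}$, an interval containing $p$ of length at most $R_k/2$. By induction, the program reads only $T[p-2R_k..p+7R_k)$.

### 3.5 Analysis of the Cost

The *ideal run* of $\mathsf{Report}_k(p)$ is the run in which every recursive call returns its correct answer. The cost of an inspection is multiplied by the factors of the tests that enclose it. Let $w_q$ be the sum of these multipliers over all inspections of cell $q$ in the ideal run.

**Lemma 3.6.** *Fix all randomness except the colouring function of level $k$. Then the ideal run gives up with probability at most $(7/8)^{\lfloor(t_k-1)/3\rfloor}$. Moreover $\mathbf Ew_q\le\bar w_q$, where the numbers $\bar w_q$ do not depend on the fixed randomness and $\sum_q\bar w_q\le\sqrt B/4$.*

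*Proof.* By Lemma 3.4, the elements of $A_{k-1}$ in $I_{-1}\cup\dots\cup I_{t_k+1}$ have distinct names, so their colours are independent.

Let $t\le t_k-1$. An element $a\in A_{k-1}\cap I_t$ is a mark with probability $\mu=1/(2B)$. At most $B$ elements lie in $(a..a+\ell_k]$, and each is a mark together with $a$ with probability $0$ or $\mu^2$. So $a$ is a leader with probability at least $\mu-B\mu^2=\mu/2$. The block contains at least $B/2$ elements and at most one leader. It therefore contains a leader with probability at least $1/8$.

This event depends only on the colours in $I_t\cup I_{t+1}\cup I_{t+2}$, so these events are independent for $t=1,4,7,\dots$. The first claim follows.

A block $I_t$ with $t\ge1$ is listed only if none of the blocks $I_1,I_4,\dots$ of index at most $t-3$ contains a leader. That event has probability at most $(7/8)^{\lfloor(t-1)/3\rfloor}$. It is independent of the colours in $I_t\cup I_{t+1}$, which determine the listing of $I_t$.

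Now consider one segment. Its probe contains at least $2\log h$ elements, so it is entirely black with probability at most $h^{-2}$. The segment contains a mark with probability at most $h\mu/2\le\lambda^{-2}$. As $\lambda\ge h$, the expected multipliers of a probe cell and of a neighbourhood cell are at most
$$\frac1\lambda+\frac\lambda{\lambda^2}=\frac2\lambda\qquad\text{and}\qquad\frac h\lambda\cdot\frac1{h^2}+\Big(\frac\lambda h+1\Big)\frac1{\lambda^2}\le\frac3{h\lambda},$$
respectively. Over the cells used by one segment, these bounds add up to $(8\log h+9)/\lambda$. A block has $2\lambda^2$ segments, and the bounds on the listing probabilities of the blocks sum to an absolute constant. Hence
$$\sum_q\bar w_q=O(\lambda\log h)=O\big(\sqrt B\,\log h/\sqrt h\big),$$
with an absolute implied constant. For large $h$ this is at most $\sqrt B/4$. ∎

*Proof of Theorem 3.1.* Let $X_k(p)$ be the cost of $\mathsf{Report}_k(p)$ if neither it nor any nested call gives up, and 0 otherwise. Let $Z(q)$ be the cost of computing the hint and the name for cell $q$ in the ideal run. Then
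$$X_k(p)\le\sum_qw_q\,\big(X_{k-1}(q)+Z(q)\big).$$
Neither $X_{k-1}(q)$ nor $Z(q)$ depends on the colouring function of level $k$. The randomness used for level-$k$ names is independent of $A_{k-1}$, so Lemma 3.5 gives $\mathbf EZ(q)=O(\sqrt{R_k})$. Put $\xi_k=\sup_p\mathbf EX_k(p)/\sqrt{R_k}$. Lemma 3.6 and $R_{k-1}=(2/B)R_k$ give
$$\xi_k\le\frac{\sqrt2}4\,\xi_{k-1}+O(\sqrt B).$$
Since $\xi_0=0$ and $B$ is constant, $\mathbf EX_K(p)=O(\sqrt s)$.

If some call gives up, the first call to do so has followed its ideal run. Calls of level $k$ are made at positions congruent to $p$ modulo $\ell_k$, within distance $R_K$ of $p$. There are at most $9C_0B^{K-k}$ such positions. So the probability that any call gives up is at most
$$\sum_{i\ge0}9C_0B^i\,(7/8)^{\lfloor(C_02^i-1)/3\rfloor},$$
which is at most $0.01$ for large $C_0$.

The hypothesis of the theorem is itself the hint $H(p+s,s)$. From it, Lemma 3.5 computes the initial hint $H(p+R_K,R_K)$ at expected cost $O(\sqrt s)$. The whole program reads only the window and uses only relative positions. By Markov's inequality, with probability at least $0.98$ it finishes correctly at cost at most $C\sqrt s$, for a constant $C$. For each seed, let $\mathcal A_{s,\sigma}$ be the algorithm given by Lemma 2.4 and Theorem 2.2 on the set of windows where this happens. ∎

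## 4 Longest Common Substring

### 4.1 Improved Upper Bound

Call the positions of $S_1$ *red* and those of $S_2$ *blue*. For a position $x$ of $S_j$, let $P_x$ be the reverse of $S_j[x-d..x)$, and let $Q_x=S_j[x..x+d)$. A red position $x$ and a blue position $y$ *match* if
$$\mathrm{lcp}(P_x,P_y)+\mathrm{lcp}(Q_x,Q_y)\ge d.$$
A matching pair implies $\mathrm{LCS}(S_1,S_2)\ge d$. Conversely, positions at the same offset in $[0..d]$ within two occurrences of a length-$d$ common substring match.

We first generate few candidate positions. The case distinction for periodic substrings follows [CKPR21, AJ22, JN23], with Theorem 3.1 in place of Lyndon roots.

**Lemma 4.1.** *There are $m=\Theta(n/d)$ red and $m$ blue quantum samplers, $m\ge2$, sharing a classical random seed. Each makes $O(\sqrt d)$ queries and outputs a position of its colour in $[1..n+1]$. If $\mathrm{LCS}(S_1,S_2)\ge d$ and the samplers run independently given the seed, then with probability $\Omega(1)$ their outputs contain a matching pair.*

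*Proof.* If $d<100$, use one sampler for each position. Otherwise let $s=\lfloor d/100\rfloor$, and let $\ell$ be given by Theorem 3.1. For each input string $T$ we use the following samplers.

1. For every multiple $p\in[1..n]$ of $\ell$, run $\mathcal A_{s,\sigma}$ at $p$ and output the position found.
2. For every multiple $q\in[1..n]$ of $s$, compute $\pi=\mathrm{per}(T[q..q+6s))$ if it is at most $s$. Follow this period for up to $2d$ positions in both directions. One sampler outputs the first position $e$ that breaks the period on the right. Another outputs the first position that breaks it on the left.
3. For every such $q$ and every $t\in[1..t_0]$, compute $\pi$ and $e$ as above. If $\pi\ge2$, let $\ell'$ be given by Theorem 3.1 at scale $\pi-1$, and run $\mathcal A_{\pi-1,\sigma}$ at $e-t\ell'$. The constant $t_0$ is chosen so that $t_0\ell'\ge12\pi$ always holds.

A sampler with no valid result outputs 1. The query bounds follow from Theorem 3.1, Corollary 3.3 and Section 2.3.

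Let $Z[0..d)$ be a common substring, and consider its last occurrence in each input string. Offsets below are relative to $Z$.

*Case 1: $\mathrm{per}(Z[y..y+3s))>s$ for some $y\in[40s..47s]$.* Apply Theorem 3.1 to the string $Z$. The interval $[y-3s..y-3s+2\ell)$ contains an element of $A_\sigma$. In each occurrence, this interval meets at most three of the intervals $[p..p+\ell)$ of type 1, and these have offsets $p\in(y-4s..y-s)$. For each of them the window lies inside $Z$, and $[p+s..p+7s)$ contains $[y..y+3s)$. With probability at least $0.88$, the seed is good for all six. Then, with constant probability, a red and a blue sampler output the same element of $A_\sigma$.

If Case 1 does not apply, Lemma 2.1 applied to consecutive fragments shows that $\pi=\mathrm{per}(Z[40s..50s))\le s$. In each occurrence, this part of $Z$ contains a fragment $T[q..q+6s)$ with $s\mid q$. That fragment also has smallest period $\pi$, again by Lemma 2.1.

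*Case 2: $\pi$ is not a period of $Z$.* The period breaks inside $Z$, at the same offset in both occurrences. Two samplers of type 2 output this offset with constant probability.

*Case 3: $\mathrm{per}(Z)=\pi$.* In each occurrence, $e$ has offset in $[d..d+\pi)$, since otherwise $Z$ would occur again $\pi$ positions later. If $\pi=1$, the samplers of type 2 succeed.

Otherwise apply Theorem 3.1 to $Z$ at scale $\pi-1$. By Lemma 2.1, no fragment of $Z$ of length $6(\pi-1)$ has a period below $\pi$. The interval $[d-10\pi..d-10\pi+2\ell')$ contains an element of $A_\sigma$. In each occurrence it is covered by at most three intervals of type 3, whose windows lie within $Z[d-13\pi..d)$. We conclude as in Case 1. ∎

By the *trie* of a family of length-$d$ fragments at known positions, we mean the table of their pairwise $\mathrm{lcp}$ values, together with the two symbols at each first mismatch. It determines the shape of the usual trie and the labels of the edges leaving branching nodes.

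**Lemma 4.2.** *Given the trie of $r$ fragments, a program can insert one more fragment at cost $O(\sqrt d)$ if $r\le d$, and at cost $O(\sqrt{dL})$ if $r=O(n)$.*

*Proof.* Fix $0<\eta\le1/2$, and descend from the root one symbol at a time. Suppose the heaviest child of the current node holds a fraction $1-\rho$ of the node's fragments. Test, with weight $1/\max\{\eta,\rho\}$, whether the next symbol of the new fragment differs from that of a fragment in this child. If it does not, move to the heaviest child. If it does, read both symbols and move to the appropriate child, or stop if there is none. The descent determines the new trie.

Over the negative tests, the values $\rho$ sum to at most $\ln r$. So these tests cost $O(d\eta+\log r)$. A positive test followed by a move divides the number of fragments by at least $\theta=\max\{2,1/\rho\}$, and it costs
$$O(\min\{1/\eta,\theta\})=O\Big(\frac{\log\theta}{\eta\log(1/\eta)}\Big).$$
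The values $\theta$ have product at most $r$, and the last test costs $O(1/\eta)$. The total is
$$O\Big(d\eta+\frac1\eta\Big(1+\frac{\log r}{\log(1/\eta)}\Big)\Big).$$

For $r\le d$, take $\eta=1/(2\sqrt d)$. For $r=O(n)$ and $L<d$, take $\eta=\frac12\sqrt{L/d}$. Since $L\le2\log n$, we have $4d/L\ge\max\{4,2d/\log n\}\ge2+d/\log n$, and so $\log r/\log(1/\eta)=O(L)$. If $L=d$, the descent with all weights equal to 1 costs $O(d)$. ∎

The next lemma adapts Belovs's learning graph for element distinctness [Bel12].

**Lemma 4.3.** *Suppose a second oracle holds a table of $m$ red and $m$ blue positions, where $m=\Theta(n/d)$ and $m\ge2$. One can decide with bounded error whether the table contains a matching pair, using $O(m^{2/3}L^{1/3})$ table queries and $O(m^{2/3}L^{1/3}\sqrt d)$ string queries.*

*Proof.* Give table queries the price $c=\sqrt d$. Call the table entries *items*, and write $P_i,Q_i$ for the fragments of item $i$.

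*Classes.* Choose $L$ independent uniform red items as *pivots*. The *pivot data* consist of their positions and the tries of their $P$-fragments and of their $Q$-fragments. The *profile* of an item consists of its position and the results of inserting it into these two tries. Since $L\le d$, a profile costs $O(c)$ given the pivot data.

The *right key* of item $i$ is the shortest prefix of $Q_i$ that is not a prefix of the $Q$-fragment of any pivot, or $\bot$ if there is no such prefix. Encode it by its length, its last symbol, and the first pivot that agrees with the rest of it. The profile determines this code. Left keys are defined in the same way from $P_i$.

Hash the codes to $[1..L]$ by a uniformly random function. This defines $L$ right classes and $L$ left classes, and each item belongs to one of each. Add one empty class. For a set $J$ of items and a class $\kappa$, let $D_J^\kappa$ consist of the pivot data, the profiles of the items in $J$, and the two tries of the items of $J$ that lie in $\kappa$.

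*Claim.* Let $(a,b)$ be a matching pair. With probability at least $0.9$, there is a class $\kappa$ with at most $40m/L$ red items such that the value of $D^\kappa_{\{a,b\}}$ implies that $a$ and $b$ match.

To prove the claim, let $\mu$ be the maximum of $\mathrm{lcp}(Q_a,Q_z)$ over pivots $z$. A uniform red item is exchangeable with the pivots. So the expected number of red items $i$ with $\mathrm{lcp}(Q_a,Q_i)>\mu$ is at most $m/(L+1)$. The expected number of red items in the right class of $a$ with a different right key is at most $m/L$. With probability at least $0.9$, these two counts sum to at most $40m/L$, and the same holds on the left. Assume this.

If $\mathrm{lcp}(Q_a,Q_b)>\mu$, then $a$ and $b$ have the same right key, and every item $i$ with this key has $\mathrm{lcp}(Q_a,Q_i)>\mu$. Their right class is then as required. The left side is symmetric. In the remaining case, some pivot agrees with both $Q_a$ and $Q_b$ on their whole common prefix, and some pivot does so for $P_a$ and $P_b$. The profiles alone then imply the match, and we take the empty class. This proves the claim.

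*The representation.* Fix the pivots and the hash function. Call an input *positive* if it has a triple $(a,b,\kappa)$ as in the claim, and fix one such triple for it. Call an input *negative* if it has no matching pair.

Let $r=\min\{\lfloor m/2\rfloor,\lceil m^{2/3}L^{1/3}\rceil\}$ and $M=\binom{m-1}r$. We have $L=O(\log m)$, because $L=O(1)$ for $d\ge\sqrt n$. Hence $r=\Theta(m^{2/3}L^{1/3})$, and the pivot data cost $O(Lc)=O(rc)$.

Let $x$ be positive with triple $(a,b,\kappa)$, and let $J$ be one of the $M$ sets of $r$ red items that exclude $a$. We reveal $D^\kappa_{J\cup\{a,b\}}$ in the six steps of the table below. The data known before and after a step are functions of the input that are specified by the step's *index*.

| Step | New data | Index | $C^+$ | $C^-$ |
|---|---|---|---|---|
| 1 | pivot data, profiles of $J$ | $J$ | $rc$ | $rc$ |
| 2 | tries of $J$ in $\kappa$ | $J,\kappa$ | $rc/\sqrt L$ | $rc\sqrt L$ |
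| 3 | profile of $a$ | $J,\kappa,a$ | $c$ | $mcL$ |
| 4 | insertion of $a$, if in $\kappa$ | $J,\kappa,a$ | $c\sqrt L$ | $mc\sqrt L$ |
| 5 | profile of $b$ | $J\cup\{a\},\kappa,b$ | $c$ | $m^2cL/r$ |
| 6 | insertion of $b$, if in $\kappa$ | $J\cup\{a\},\kappa,b$ | $c\sqrt L$ | $m^2c\sqrt L/r$ |

Up to constant factors, $C^+$ bounds the cost of the step on $x$, averaged over $J$. In step 2 this uses the fact that $J$ contains $O(r/L)$ items of $\kappa$ on average.

Likewise, $MC^-$ bounds the sum of the costs of the step over all possible indices, on any input. This uses $\binom mr\le2M$ and $\binom m{r+1}=Mm/(r+1)$. In steps 3 and 5 all $2L+1$ classes contribute. In steps 2, 4 and 6 an item is inserted only for its own two classes.

The value of $D^\kappa_{J\cup\{a,b\}}$ on $x$ differs from its value on every negative input $y$. So for each $J$ there is exactly one step before which the data of $x$ and $y$ agree and after which they differ. For each step and index, Lemma 2.4 represents the indicator of this event. Place all these representations in orthogonal spaces.

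Give $y$ its vectors for all indices. Give $x$, in each step, its vectors for its own $M$ distinct indices, multiplied by $1/M$. This represents the constant 1 on positive–negative pairs.

A step contributes size $O(C^+/M)$ at $x$ and $O(MC^-)$ at $y$. Rescaling the two sides of each step by reciprocal factors makes both $O(\sqrt{C^+C^-})$. The total size is
$$O\big(rc+c\sqrt{Lm}+cm\sqrt{L/r}\big)=O(c\,m^{2/3}L^{1/3}).$$
Apply Theorem 2.2 with error $0.1$. Together with the claim, this gives success probability at least $0.81$. ∎

*Proof of Theorem 1.1.* Draw the seed of Lemma 4.1. We simulate a table of independent sampler outputs by purification, as in [Zha19]. Write sampler $i$ as a unitary $U_i$ on a register of its own. To answer a table query to entry $i$, apply $U_i$, add its output to the target register, and apply $U_i^{-1}$. Controlled on $i$, this takes $O(\sqrt d)$ string queries.

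Let $U=\bigotimes_iU_i$. The simulated query equals $U^{-1}VU$, where $V$ only adds the output stored in register $i$ to the target. All other operations commute with $U$, and $V$ commutes with measuring the outputs. So the simulation has exactly the output distribution of a run on a table sampled in advance.

If $\mathrm{LCS}(S_1,S_2)<d$, no table contains a matching pair. Otherwise the table contains one with probability at least a constant $\delta>0$. Run Lemma 4.3 with its error reduced to $\delta/10$. The acceptance probability is at most $\delta/10$ in the first case and at least $\delta/2$ in the second, so a constant number of repetitions distinguishes them. The number of queries is
$$O(m^{2/3}L^{1/3}\sqrt d)=O(n^{2/3}d^{-1/6}L^{1/3}).\qquad∎$$

### 4.2 A Matching Lower Bound

Jin and Nogler hide each symbol of a claw-finding instance at an unknown position of a block, and apply the composition theorem of [BHKKLS11]. We hide a binary codeword with few ones instead, and adapt the composition argument.

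*Proof of Theorem 1.2.* Assume that $n$ is large. If $d>n/100$, take $S_1=0^n$ and $S_2=x1^{n-d}$ with $x\in\{0,1\}^d$. The answer is positive exactly when $x=0^d$, so $\Omega(\sqrt n)$ queries are needed [BBBV97].

Otherwise let $m=\lfloor n/(2d)\rfloor$. Deciding whether two lists of $m$ values from $[0..m^2)$ share a value requires $\Omega(m^{2/3})$ queries [AS04, Amb05].

*Encoding.* Write a value $v$ with $k=\lceil4/\varepsilon\rceil$ digits $v^{(1)},\dots,v^{(k)}$ in base $\lceil\sqrt d\rceil$. Its *codeword* is
$$1\,0^{2+v^{(1)}}\,1\,0^{2+v^{(2)}}\,1\cdots0^{2+v^{(k)}}\,1.$$
It has $k+1$ ones and length at most $d/100$. Let $\omega=\lfloor d/100\rfloor$. For a shift $t\in[1..\omega]$, the *block* of $(v,t)$ has length $\lfloor1.1d\rfloor$, contains the codeword at offset $\lfloor d/2\rfloor+t$, and is zero elsewhere.

The string $S_1$ consists of the blocks of the first list, each followed by $11$, padded to length $n$ with ones. The string $S_2$ consists of the blocks of the second list, each followed by $101$, padded with $0101\cdots$.

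A shared value gives a common substring of length $d$, whatever the shifts are. Conversely, $S_1$ avoids $101$ and $S_2$ avoids $11$. So in each string, a common substring of length $d$ lies within one block extended by two symbols on each side. Its middle half contains the whole codeword of that block and no other ones. Hence the two codewords are equal.

*Adversary matrix.* Let $\Gamma$ be an optimal matrix in Theorem 2.3 for the problem on the $2m$ values. Let $E$ be the projector onto the uniform vector of $\mathbb R^\omega$. For a matrix $F$ indexed by tuples of values, define a matrix indexed by values and shifts:
$$\widehat F=\sum_{v,v'}F[v,v']\;|v\rangle\langle v'|\otimes\bigotimes_{i=1}^{2m}\big(E+\mathbf 1[v_i=v_i']\,(I-E)\big).$$
In an eigenbasis of $E$, this is a direct sum of matrices $F\circ\mathbf 1[v_i=v'_i\text{ for all }i\in W]$ for sets $W\subseteq[1..2m]$. Each is a block-diagonal part of $F$, and $W=\emptyset$ gives $F$ itself. Therefore $\|\widehat F\|=\|F\|$.

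The matrix $\widehat\Gamma$ is an adversary matrix for the encoded instances. Consider an input bit in block $i$, with difference matrix $\Delta$. Let $\Pi$ project onto the instances in which this bit is 1, and put $G=\widehat{\Gamma\circ\Delta_i}$. A nonzero entry of $\widehat\Gamma$ with $v_i=v'_i$ also has equal shifts in block $i$. Hence
$$\widehat\Gamma\circ\Delta=\Pi G(I-\Pi)+(I-\Pi)G\Pi.$$
Let $E_i$ denote $E$ acting on the $i$-th shift, so that $G=E_iGE_i$. For each value, at most $k+1$ shifts put a one on the given bit. So $\|\Pi E_i\|\le\sqrt{(k+1)/\omega}$, and
$$\|\widehat\Gamma\circ\Delta\|\le2\sqrt{(k+1)/\omega}\;\|\Gamma\circ\Delta_i\|.$$
The bits outside the blocks are constant. Theorem 2.3 now gives the lower bound $\Omega(m^{2/3}\sqrt{d/k})=\Omega_\varepsilon(n^{2/3}/d^{1/6})$. ∎

## 5 Open Problems

- Is the query complexity $\Theta(n^{2/3}/d^{1/6})$ for all $d$? The factor $L^{1/3}$ comes only from locating a fragment among polynomially many others (Lemma 4.2). We suspect that some factor growing with $L$ is necessary, but have no proof.
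- Can the running time, and not only the number of queries, be made $O(n^{2/3}/d^{1/6})$ for $d\ge n^\varepsilon$ with unit-cost word operations?
- Can the bounds of Theorem 3.1 be achieved for synchronizing sets in the exact sense of [KK19]?
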